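\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\UGW}{\mathrm{UGW}}

\title[THE LIMITING SPECTRUM DETERMINES THE DEGREE LAW]
{The limiting spectrum of a configuration model determines its degree law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The empirical eigenvalue distribution of a sparse configuration model
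converges to a measure that depends only on the limiting degree law.  We
prove that this measure determines the degree law, both for the adjacency
matrix and for the Laplacian.  The only assumption is the finite mean needed
to define the local limit.  The correspondence is a topological embedding for
Wasserstein metrics, and the degree law can be estimated consistently from
the eigenvalues of one graph.  The expected spectral measure at the root of a
Galton--Watson tree likewise determines an arbitrary offspring law.  Spectral
moments do not suffice, even when all of them are finite: two mutually
singular degree laws can give the same moments.  For discrete-time simple
random walk, we show that the annealed law of the first return time
determines the offspring law outside an explicit exceptional set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\cP_1(\N_0)$ be the set of probability laws on
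$\N_0=\{0,1,2,\ldots\}$ with finite mean.  To a law $\pi\in\cP_1(\N_0)$ with
mean $\bar d>0$ we attach the offspring law
\begin{equation}\label{eq:size-bias}
 p_k=\frac{(k+1)\pi_{k+1}}{\bar d},\qquad k\ge0.
\end{equation}
In the Galton--Watson tree $\GW(p)$, every vertex independently has a number
of children with law $p$.  The unimodular Galton--Watson tree $\UGW(\pi)$
\cite{AldousLyons} differs only in that the number of children of the root
has law $\pi$.  It is a single vertex when $\bar d=0$.

Throughout, $H$ is either the adjacency operator $A$ or the Laplacian $L$,
\[
 (Af)(v)=\sum_{w\sim v}f(w),\qquad
 (Lf)(v)=\sum_{w\sim v}\bigl(f(v)-f(w)\bigr).
\]
Write $\mu^H_{G,o}$ for the spectral measure of $H$ at the vertex $o$ of a
graph $G$; self-adjointness is discussed in Section~\ref{sec:recursion}.  Set
\begin{equation}\label{eq:observations}
 \mu^H_\pi=\E_{\UGW(\pi)}\,\mu^H_{T,o},
 \qquad
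 \nu^H_p=\E_{\GW(p)}\,\mu^H_{T,o}.
\end{equation}
The measure $\mu^H_\pi$ is the limiting eigenvalue distribution of the
configuration model with degree law $\pi$
\cite{BordenaveLelarge,Bordenave}.  We study the inverse problem: does
$\mu^H_\pi$ determine $\pi$?

The direct problem has received much attention.  Bordenave and
Lelarge~\cite{BordenaveLelarge} describe the limit by a distributional
fixed-point equation for the resolvent.  Its atoms are studied in
\cite{BordenaveLelargeSalez,Salez}, its continuous part in
\cite{BordenaveSenVirag}, and its behavior for large mean degree in
\cite{EnriquezMenard}.  The equation can be treated numerically
\cite{NewmanZhangNadakuditi}, but no closed form is available for general
$\pi$.  When the average degree diverges, the situation is simpler: Dembo,
Lubetzky and Zhang~\cite{DemboLubetzkyZhang} identify the rescaled limit as a
free multiplicative convolution of the rescaled degree law with the
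semicircle law.

Two kinds of information are known to pass from the spectrum back to the
degrees.  First, counting closed walks recovers the moments of $\pi$, one at
a time, from the moments of $\mu^H_\pi$.  This standard argument identifies
$\pi$ when all its moments are finite and determine it.  Second, a vertex of
large degree $k$ tends to produce adjacency eigenvalues near $\pm\sqrt k$.
This relates the tail of the spectrum to the tail of a power-law degree
sequence \cite{MihailPapadimitriou,ChungLuVu,Dorogovtsev}.  Neither argument
identifies a degree law with a power tail, and we know of no earlier
uniqueness theorem beyond the moment-determinate case.  Our main result
removes that restriction.

Put $q=2$ when $H=A$ and $q=1$ when $H=L$.  Let $W_q$ be the Wasserstein
metric on the space $\cP_q(\R)$ of laws with a finite $q$th absolute moment.

\begin{theorem}[Recovery of the degree law]\label{thm:degree}
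For $H\in\{A,L\}$, the map
\[
 (\cP_1(\N_0),W_1)\longrightarrow(\cP_q(\R),W_q),
 \qquad \pi\longmapsto\mu^H_\pi,
\]
is injective.  It is moreover a topological embedding with closed image.
\end{theorem}

The branching structure is essential.  The disjoint union of $K_{1,4}$ and
$K_2$ has adjacency polynomial $x^3(x^2-1)(x^2-4)$.  So does the union of an
isolated vertex and the six-vertex tree with two vertices of degree three.
Rooting these forests uniformly gives two unimodular random trees with the
same expected spectral measure and different degree laws.

For the ordinary Galton--Watson tree, no assumption at all is needed.

\begin{theorem}[Recovery of the offspring law]\label{thm:offspring}
For $H\in\{A,L\}$, the map $p\mapsto\nu^H_p$ is injective on the set of all
probability laws on $\N_0$.
\end{theorem}

The annealed heat kernel $\E\,e^{-tL}(o,o)$ is the Laplace transform of
$\nu^L_p$.  Its values on any time interval therefore determine $p$.

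Theorem~\ref{thm:degree} gives a converse to the convergence theorem for
finite graphs.  For each $n$, fix a degree sequence of length $n$ with even
sum and empirical law $\pi^{(n)}$.  Pair the half-edges uniformly, delete
loops and merge parallel edges, and call the resulting graph $G_n$.  Let
$\mu_n$ be the empirical eigenvalue distribution of $H$ on $G_n$.

\begin{corollary}[Finite graphs]\label{cor:finite}
Suppose that the laws $\pi^{(n)}$ are uniformly integrable.  Then $\mu_n$
converges weakly in probability to a deterministic limit if and only if
$\pi^{(n)}$ converges.  Whether or not they converge, an estimator
$\widehat\pi^{(n)}$ that depends only on the eigenvalues of $G_n$ satisfies
$W_1(\widehat\pi^{(n)},\pi^{(n)})\to0$ in probability.
\end{corollary}

Closed-walk counts cannot prove these statements, even for laws with all
moments finite.

\begin{proposition}[Moment obstruction]\label{prop:moments}
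There are degree laws $\pi^+$ on $\{1,4,16,\ldots\}$ and $\pi^-$ on
$\{2,8,32,\ldots\}$ such that, for $H\in\{A,L\}$, the measures
$\mu^H_{\pi^+}$ and $\mu^H_{\pi^-}$ have finite and equal moments of every
order.
\end{proposition}

The proof of the two theorems compares resolvents at a large complex
parameter $z$.  If $p$ and $p'$ are two offspring laws, the difference of the
observed transforms is a perturbation of
\[
 \varphi(z)=\sum_{k\ge0}\frac{p_k-p_k'}{z+k}.
\]
A termwise estimate of this perturbation is of no use, because $\varphi$ may
decay faster than every power of $z$.  We use instead that $\varphi$ is
holomorphic off a half-line.  This yields points $\zeta$ at which
$|\varphi(\zeta)|\ge\exp(-K|\zeta|^{1/2})$ and around which $|\varphi|$ grows
only on the scale $|\zeta|^{1/2}$.  The randomness of the subtrees acts on a
smaller scale, so at these points the perturbation has relative size $o(1)$.
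The points are selected by the penalization used in Ekeland's variational
principle \cite{Ekeland}.  The later generations are handled by Lindeberg's
replacement method.

Our last result concerns discrete-time simple random walk.  Inference about
a finite graph from the return times of this walk was studied by Benjamini
et~al.~\cite{BenjaminiEtAl}; for annealed return probabilities on
Galton--Watson trees, see \cite{HeydenreichMullerTerveer}.  Here the operator
is bounded, the argument above does not apply, and we obtain only a partial
result.  For $N$ with law $p$, define numbers $b_n(p)$ by the expansion at
zero
\begin{equation}\label{eq:bn}
 \frac1{\E\,e^{s/(N+1)}}=\sum_{n\ge0}b_n(p)\frac{s^n}{n!}.
\end{equation}

\begin{theorem}[First return time]\label{thm:discrete}
For $p_0<1$, run simple random walk from the root of $\GW(p)$, conditioned on
the root having a child.  If $b_n(p)\ne0$ for every $n$, then the annealed law
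of the first return time determines $p$ among all offspring laws with
$p_0<1$.  The condition holds for Lebesgue-almost every law on a given finite
set, and for the Poisson law with all but countably many means.
\end{theorem}

All the measures observed in these theorems are averaged over the tree.  We
make no claim about recovery from the spectral measure of a single infinite
tree.

Section~\ref{sec:recursion} puts the two resolvent recursions in a common
form, and Section~\ref{sec:lower} proves the analytic estimate.  The
offspring law is recovered in Section~\ref{sec:offspring} and the degree law
in Section~\ref{sec:degree}.  Sections~\ref{sec:moments}
and~\ref{sec:discrete} contain the moment obstruction and the discrete-time
result.

\section{The resolvent recursion}\label{sec:recursion}

On a locally finite graph, $A$ and $L$ are initially defined on finitely
supported functions.  The Laplacian is always essentially self-adjoint on
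this domain \cite{Wojciechowski}.  The adjacency operator of a unimodular
random graph is almost surely essentially self-adjoint
\cite[Proposition~2.2]{Bordenave}, and this covers $\UGW(\pi)$.

It also covers $\GW(p)$ for every $p$.  Indeed, the law with $\pi_0=0$ and
$\pi_{k+1}$ proportional to $p_k/(k+1)$ has finite mean and satisfies
\eqref{eq:size-bias}.  Removing the edges at the root of $\UGW(\pi)$ is a
bounded symmetric perturbation of $A$.  It leaves a direct sum containing the
adjacency operator of a copy of $\GW(p)$, and the summands of an essentially
self-adjoint direct sum are essentially self-adjoint.  We use the same
letters for the closures of the operators.  Note that
\begin{equation}\label{eq:degree-moment}
 \int|x|^q\,\mu^H_{G,o}(\dd x)=\deg(o).
\end{equation}

For a vertex $v$ of either random tree, let $T_v$ consist of $v$ and its
descendants.  For $\Re z>0$, put
\[
 R_v(z)=\int\frac{\mu^H_{T_v,v}(\dd x)}{z+|x|^q},
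 \qquad
 Y_v(z)=
 \begin{cases}
  zR_v(z),&H=A,\\
  (1+R_v(z))^{-1},&H=L.
 \end{cases}
\]
Let $S_v(z)$ be the sum of $Y_i(z)$ over the children $i$ of $v$.  The next
lemma is the usual tree recursion, as in \cite{BordenaveLelarge}, written in
these variables.

\begin{lemma}[Common form of the recursion]\label{lem:recursion}
For $\Re z>0$,
\begin{equation}\label{eq:recursion}
 R_v=\frac1{z+S_v},
 \qquad
 Y_v=
 \begin{cases}
  \dfrac z{z+S_v},&H=A,\\[3mm]
  \dfrac{z+S_v}{1+z+S_v},&H=L.
 \end{cases}
\end{equation}
The variable $Y(z)=Y_o(z)$ at the root of $\GW(p)$ has the following
properties:
\begin{equation}\label{eq:admissible}
 \begin{gathered}
 |Y(z)|\le1,\qquad \Re Y(z)\ge0,\qquad
 m(z):=\E Y(z)\text{ is holomorphic},\\
 \E|Y(z)-1|\longrightarrow0\quad\text{as }|z|\to\infty,\ \Re z>0.
 \end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $H=A$, and let $g_v(\lambda)$ be the diagonal entry at $v$ of
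$(\lambda-A)^{-1}$ on $T_v$.  The Schur complement formula gives
$g_v=(\lambda-\sum_ig_i)^{-1}$.  A tree is bipartite, so its spectral
measures are symmetric.  Hence $\lambda g_v(\lambda)=Y_v(z)$ when
$\lambda^2=-z$, and \eqref{eq:recursion} follows.  For real $x$, the number
$z/(z+x^2)$ has modulus at most one and positive real part, and its distance
from $1$ is at most $\min\{1,x^2/|z|\}$.  Dominated convergence gives
\eqref{eq:admissible}.

Let $H=L$.  The edge from a child $i$ to its parent adds $1$ to the diagonal
entry of the Laplacian of $T_i$ at $i$.  This changes $R_i$ into
$R_i/(1+R_i)=1-Y_i$.  If $v$ has $k$ children, the Schur complement formula
therefore gives
\[
 R_v^{-1}=z+k-\sum_i(1-Y_i)=z+S_v.
\]
The properties \eqref{eq:admissible} follow from $\Re R_o>0$ and
$|R_o|\le1/|z|$.
\end{proof}

We work in the sector and discs
\[
 \Sigma=\{z:|z|\ge10,\ |\arg z|\le\pi/4\},
 \qquad B_z=\{w:|w-z|\le2\}.
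\]
If $z\in\Sigma$ and $w\in B_z$, then $\Re w\ge|z|/2$.

\section{A lower bound for perturbed Stieltjes transforms}\label{sec:lower}

In this section $(\delta_k)_{k\ge0}$ is a nonzero absolutely summable
sequence, and
\[
 \varphi(\zeta)=\sum_{k\ge0}\frac{\delta_k}{\zeta+k}.
\]
This meromorphic function has residue $\delta_k$ at $-k$, so it is not
identically zero.  We first find points at which it controls its own
derivatives.

\begin{lemma}[Points of slow growth]\label{lem:points}
Suppose that $\sum_k|\delta_k|=1$.  There are a constant $K\ge1$ and points
$\zeta_n$, with $r_n=|\zeta_n|\to\infty$ and $|\arg\zeta_n|\le1/40$, such that
\begin{align}
 |\varphi(\zeta_n)|&\ge e^{-K\sqrt{r_n}},\label{eq:phi-lower}\\
 |\varphi^{(j)}(\zeta_n)|
 &\le\left(\frac{eK}{\sqrt{r_n}}\right)^j|\varphi(\zeta_n)|,
 \qquad 1\le j\le\tfrac12K\sqrt{r_n}.\label{eq:phi-derivatives}
\end{align}
\end{lemma}

\begin{proof}
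Put $\Phi(\tau)=\varphi(\tau^2)$ for $\Re\tau>0$.  When $\Re\tau\ge1$,
\[
 |\tau^2+k|=|\tau+i\sqrt k|\,|\tau-i\sqrt k|\ge1,
\]
so $|\Phi(\tau)|\le1$.

We claim that $e^{bx}\Phi(x)$ is unbounded on $[1,\infty)$ for some $b\ge1$.
Otherwise, for each $b\ge1$, the function $e^{b(\tau-1)}\Phi(\tau)$ has
exponential type in $\{\Re\tau\ge1\}$ and is bounded on the sides of the two
quadrants that make up this half-plane.  By the Phragm\'en--Lindel\"of
theorem it is bounded in both quadrants.  It is then bounded in the
half-plane by its supremum on the line $\Re\tau=1$, which is at most one.
Letting $b\to\infty$ gives $\Phi\equiv0$, a contradiction.

Thus there are real $x_n\to\infty$ with $|\Phi(x_n)|\ge e^{-bx_n}$.  Set
$K=100b$, and let $\tau_n$ maximize
\[
 |\Phi(\tau)|\,e^{-K|\tau-x_n|}
\]
over $\Re\tau\ge1$.  Comparison with $\tau=x_n$ gives
$|\Phi(\tau_n)|\ge e^{-bx_n}$ and $|\tau_n-x_n|\le x_n/100$.  Hence
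$\zeta_n=\tau_n^2$ has the required argument and satisfies
\eqref{eq:phi-lower}.  Maximality and the triangle inequality also give
\[
 |\Phi(\tau)|\le|\Phi(\tau_n)|\,e^{K|\tau-\tau_n|},\qquad\Re\tau\ge1.
\]

Let $|\zeta-\zeta_n|\le r_n/2$.  After discarding finitely many $n$, we have
$\zeta\in\Sigma$, so that $\Re\sqrt\zeta\ge1$ and
$|\sqrt\zeta+\tau_n|\ge\sqrt{r_n}$.  Consequently,
\[
 |\varphi(\zeta)|\le|\varphi(\zeta_n)|
 \exp\left\{\frac{K|\zeta-\zeta_n|}{\sqrt{r_n}}\right\}.
\]
Cauchy's estimate on the circle of radius $j\sqrt{r_n}/K\le r_n/2$, together
with $j!\le j^j$, proves \eqref{eq:phi-derivatives}.
\end{proof}

We now replace the integer $k$ in the definition of $\varphi$ by a sum of $k$
independent variables close to one.

\begin{proposition}[Perturbed transform]\label{prop:perturbed}
Let $Y(z)$, $\Re z>0$, be random variables satisfying
\eqref{eq:admissible}.  With independent copies $Y_i(z)$ of $Y(z)$, set
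\begin{equation}\label{eq:psi}
 \psi_z(w)=\sum_{k\ge0}\delta_k\,
 \E\frac1{w+Y_1(z)+\cdots+Y_k(z)}.
\end{equation}
There are points $z_n\to\infty$ in $\Sigma$ and numbers $a_n\ne0$ such that
\[
 \sup_{w\in B_{z_n}}\left|\frac{\psi_{z_n}(w)}{a_n}-1\right|
 \longrightarrow0.
\]
\end{proposition}

\begin{proof}
We may assume that $\sum_k|\delta_k|=1$.  Take $K$ and $\zeta_n$ from
Lemma~\ref{lem:points}, and put $a_n=\varphi(\zeta_n)$.  The function $m$
tends to one uniformly on the disc $|z-\zeta_n|\le r_n/2$, which lies in
$\Sigma$.  For large $n$, Rouch\'e's theorem provides a point $z_n$ of this
disc with
\begin{equation}\label{eq:zn}
 z_n=\zeta_n\,m(z_n).
\end{equation}
We suppress the index $n$ and write $z,\zeta,r,m$ for
$z_n,\zeta_n,r_n,m(z_n)$.  All estimates below hold for large $n$, uniformly
in $w\in B_z$.  Since $w/\zeta\to1$, both $\Re w$ and $\Re\zeta$ exceed
$3r/4$.

\emph{Step 1: a change of variable.}
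The function $u(s)=\E e^{-sY(z)}$ is entire, and $|u(s)|\le1$ for $s\ge0$.
By independence,
\begin{equation}\label{eq:laplace}
 \E\frac1{w+Y_1+\cdots+Y_k}=\int_0^\infty e^{-ws}u(s)^k\dd s.
\end{equation}
For complex $s$ we have $|u(s)-e^{-s}|\le|s|e^{|s|}\E|Y(z)-1|$.  Hence on
$|s|\le3$ we can write $u(s)=e^{-\sigma(s)}$, where $\sigma$ is holomorphic,
$\sigma(0)=0$, $\sigma'(0)=m$, and $\sigma(s)-s\to0$ uniformly.  It follows
that $\sigma$ is injective on $|s|\le2$ and has a holomorphic inverse
$s(\sigma)$ on $|\sigma|\le3/2$, which also tends uniformly to the identity.
By the maximum principle and Cauchy's estimate,
\begin{equation}\label{eq:inverse}
 s(\sigma)=\frac\sigma m+\sigma^2\eta(\sigma),
 \qquad
 \sup_{|\sigma|\le1}\bigl(|\eta(\sigma)|+|s'(\sigma)-1|\bigr)
 \longrightarrow0.
\end{equation}

The range $s\ge1/2$ contributes $O(e^{-r/4})$ to \eqref{eq:laplace}.  The
rest equals
\[
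 \int_0^{\sigma(1/2)}e^{-ws(\sigma)}s'(\sigma)e^{-k\sigma}\dd\sigma.
\]
Deform the path to the interval $[0,1/2]$ followed by the segment from $1/2$
to $\sigma(1/2)$.  This segment shrinks to the point $1/2$, and on it
$|e^{-k\sigma}|\le1$ and $\Re(ws(\sigma))\ge r/4$.  It too contributes
$O(e^{-r/4})$.  Both bounds are uniform in $k$.

Put $F(\sigma)=\sum_k\delta_ke^{-k\sigma}$, so that $|F|\le1$ on
$[0,\infty)$.  Summing over $k$ and using $z/m=\zeta$, we obtain
\begin{equation}\label{eq:psi-representation}
 \psi_z(w)=\int_0^{1/2}e^{-\zeta\sigma}h(\sigma)F(\sigma)\dd\sigma
 +O(e^{-r/4}),
\end{equation}
where
\[
 h(\sigma)=s'(\sigma)
 \exp\left\{-\frac{w-z}m\,\sigma-w\sigma^2\eta(\sigma)\right\}.
\]
By \eqref{eq:inverse}, with $C=2e^4$,
\begin{equation}\label{eq:h-bound}
 |h(\sigma)|\le Ce^{r|\sigma|^2},\qquad|\sigma|\le1,
\end{equation}
and $h(\sigma/\sqrt r)\to1$ locally uniformly in $\sigma\in\C$.  The Taylor
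coefficients $h_j$ of $h$ at zero therefore satisfy
\begin{equation}\label{eq:h-limit}
 h_0\to1,\qquad h_jr^{-j/2}\to0\quad\text{for each fixed }j\ge1.
\end{equation}

\emph{Step 2: truncation of the Taylor series.}
Set
\[
 J=\lfloor K\sqrt r/2\rfloor,\qquad \rho=\sqrt{J/r},\qquad
 P(\sigma)=\sum_{j<J}h_j\sigma^j.
\]
Then $\rho$ is of order $r^{-1/4}$.  Cauchy's estimate on $|\sigma|=\rho$
gives $|h_j|\le Ce^J\rho^{-j}$ for all $j$.  Summing geometric series shows
that $2Ce^J(2\sigma/\rho)^J$ bounds $|h-P|$ on $[0,\rho/2]$ and bounds $|P|$
on $[\rho/2,\infty)$.  Moreover,
\[
 \int_0^\infty e^{-r\sigma/2}e^J\left(\frac{2\sigma}\rho\right)^J\dd\sigma
 =\frac2r\,J!\left(\frac{4e}{\rho r}\right)^J
 \le(4e\rho)^J.
\]
On $[\rho/2,1/2]$, the bound \eqref{eq:h-bound} gives
$|e^{-\zeta\sigma}h(\sigma)|\le Ce^{-r\sigma/4}$.  Therefore
\begin{equation}\label{eq:psi-polynomial}
 \psi_z(w)=\int_0^\infty e^{-\zeta\sigma}P(\sigma)F(\sigma)\dd\sigma
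 +O\bigl((4e\rho)^J+e^{-r\rho/8}\bigr).
\end{equation}
The logarithms of the two error terms are of order $-\sqrt r\log r$ and
$-r^{3/4}$.  By \eqref{eq:phi-lower}, both terms are $o(|\varphi(\zeta)|)$.

\emph{Step 3: the main term.}
The Laplace transform of $F$ is $\varphi$.  The integral in
\eqref{eq:psi-polynomial}, divided by $\varphi(\zeta)$, thus equals
\begin{equation}\label{eq:main-sum}
 h_0+\sum_{1\le j<J}(-1)^jh_j\frac{\varphi^{(j)}(\zeta)}{\varphi(\zeta)}.
\end{equation}
By \eqref{eq:phi-derivatives}, the $j$th term has modulus at most
$|h_j|r^{-j/2}(eK)^j$.  For fixed $j\ge1$ this tends to zero by
\eqref{eq:h-limit}.  Cauchy's estimate on $|\sigma|=\sqrt{j/r}$ and
\eqref{eq:h-bound} give $|h_j|\le Ce^j(r/j)^{j/2}$.  The $j$th term is
therefore also bounded by $C(e^2K/\sqrt j)^j$, which is summable and does not
depend on $n$ or $w$.  By dominated convergence, \eqref{eq:main-sum} tends to
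one uniformly in $w$.
\end{proof}

\section{Recovery of the offspring law}\label{sec:offspring}

Let $p$ and $p'$ be two laws on $\N_0$.  Write $(S,Y)$ and $(S',Y')$ for the
variables of Section~\ref{sec:recursion} at the roots of $\GW(p)$ and
$\GW(p')$, and define
\begin{equation}\label{eq:Delta}
 \Delta_z(w)=\E\frac1{w+S(z)}-\E\frac1{w+S'(z)},
 \qquad z\in\Sigma,\ w\in B_z.
\end{equation}
The measures $\nu^H_p$ and $\nu^H_{p'}$ directly give only the value at
$w=z$.  The second variable is introduced because it turns the recursion into
a closed linear equation on $B_z$.

\begin{proposition}[Separation of two offspring laws]\label{prop:separation}
If $p\ne p'$, there are points $z_n\to\infty$ in $\Sigma$ and numbers
$a_n\ne0$ such that
\[
 \sup_{w\in B_{z_n}}\left|\frac{\Delta_{z_n}(w)}{a_n}-1\right|
 \longrightarrow0.
\]
\end{proposition}

\begin{proof}
Fix $z\in\Sigma$.  For $\Re c\ge|z|/2$, the recursion \eqref{eq:recursion}
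gives
\begin{equation}\label{eq:mobius}
 \frac1{c+Y}=\alpha(c)+\frac{\beta(c)}{\omega(c)+S},
\end{equation}
where
\[
 (\alpha(c),\beta(c),\omega(c))=
 \begin{cases}
 \left(\dfrac1c,\ -\dfrac z{c^2},\ z+\dfrac zc\right),&H=A,\\[4mm]
 \left(\dfrac1{c+1},\ \dfrac1{(c+1)^2},\ z+\dfrac c{c+1}\right),&H=L.
 \end{cases}
\]
The same identity holds for $(S',Y')$.  In both cases
\begin{equation}\label{eq:mobius-bounds}
 \omega(c)\in B_z,\qquad|\beta(c)|\le\frac{|z|}{(\Re c)^2}.
\end{equation}

Let $Y_i$ and $Y_i'$ be mutually independent copies of $Y$ and $Y'$.  Define
$\psi_z$ by \eqref{eq:psi} with $\delta_k=p_k-p_k'$.  By the branching
property,
\[
 \Delta_z(w)-\psi_z(w)=\sum_{k\ge1}p_k'\,
 \E\left[\frac1{w+Y_1+\cdots+Y_k}-\frac1{w+Y_1'+\cdots+Y_k'}\right].
\]
We exchange the summands one at a time.  For $1\le j\le k$, put
\[
 c_{k,j}=w+Y_1+\cdots+Y_{j-1}+Y_{j+1}'+\cdots+Y_k'.
\]
The expression in brackets is
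$\sum_{j=1}^k\{(c_{k,j}+Y_j)^{-1}-(c_{k,j}+Y_j')^{-1}\}$.  The variable
$c_{k,j}$ is independent of $(Y_j,Y_j')$ and has real part at least $|z|/2$.
Conditioning on it and applying \eqref{eq:mobius} yields
\begin{equation}\label{eq:closed}
 \Delta_z(w)-\psi_z(w)=\sum_{k\ge1}p_k'\sum_{j=1}^k
 \E\bigl[\beta(c_{k,j})\,\Delta_z(\omega(c_{k,j}))\bigr].
\end{equation}

Take $|z|$ so large that each of the events $\{\Re Y\ge1/2\}$ and
$\{\Re Y'\ge1/2\}$ has probability at least $1/2$.  Then $\Re c_{k,j}$
stochastically dominates $(|z|+U)/2$, where $U$ is binomial with parameters
$k-1$ and $1/2$.  We have $(|z|+U)^2\ge(U+1)(U+2)$, and
\[
 \E\frac1{(U+1)(U+2)}
 =\frac{2^{1-k}}{k(k+1)}\sum_{i=0}^{k-1}\binom{k+1}{i+2}
 \le\frac4{k(k+1)}.
\]
Thus \eqref{eq:mobius-bounds} gives
\[
 \sum_{j=1}^k\E|\beta(c_{k,j})|
 \le\E\frac{4k|z|}{(|z|+U)^2}
 \le\min\left\{\frac{4k}{|z|},\frac{16|z|}k\right\}
 \le\min\left\{\frac{4k}{|z|},8\right\}.
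\]
This bound is uniform in $k$, which is why no moment of $p'$ is needed.  By
dominated convergence,
\[
 \kappa(z):=\sum_{k\ge1}p_k'\min\{4k/|z|,8\}\longrightarrow0
 \qquad(|z|\to\infty).
\]

Write $\|\cdot\|$ for the supremum norm on $B_z$.  Then
$\|\Delta_z\|\le4/|z|$ is finite, and \eqref{eq:closed} gives
$\|\Delta_z-\psi_z\|\le\kappa(z)\|\Delta_z\|$.  Once $\kappa(z)<1$, it
follows that
\[
 \|\Delta_z-\psi_z\|\le\frac{\kappa(z)}{1-\kappa(z)}\|\psi_z\|.
\]
The points and numbers given by Proposition~\ref{prop:perturbed} therefore
have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offspring}]
By \eqref{eq:recursion},
\[
 \int\frac{(\nu^H_p-\nu^H_{p'})(\dd x)}{z+|x|^q}=\Delta_z(z).
\]
If $p\ne p'$, Proposition~\ref{prop:separation} shows that the right-hand
side is nonzero at $z=z_n$ for large $n$.
\end{proof}

\section{Recovery of the degree law}\label{sec:degree}

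The root of $\UGW(\pi)$ reproduces differently from the other vertices.  We
remove this difference by expressing the transform at the root as an average
over the two sides of an edge.

\begin{lemma}[Injectivity]\label{lem:injective}
If $\pi,\pi'\in\cP_1(\N_0)$ and $\mu^H_\pi=\mu^H_{\pi'}$, then $\pi=\pi'$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree-moment}, the two laws have the same mean $\bar d$.  If
$\bar d=0$, both are concentrated at zero.  Otherwise let $p$ and $p'$ be
their offspring laws \eqref{eq:size-bias}.  Since $\pi_k=\bar dp_{k-1}/k$ for
$k\ge1$, it suffices to prove that $p=p'$.

Keep the notation of Section~\ref{sec:offspring}, and let
$(\widetilde S,\widetilde Y)$ be an independent copy of $(S,Y)$.  By
\eqref{eq:recursion}, exchangeability of the children of the root, and
\eqref{eq:size-bias},
\begin{equation}\label{eq:edge}
 \begin{aligned}
 1-z\int\frac{\mu^H_\pi(\dd x)}{z+|x|^q}
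 &=\sum_{k\ge1}k\pi_k\,\E\frac{Y_1}{z+Y_1+\cdots+Y_k}\\
 &=\bar d\;\E\frac Y{z+\widetilde S+Y}.
 \end{aligned}
\end{equation}
Put $a=z+S$ and $b=z+\widetilde S$.  The last fraction is $z/(ab+z)$ when
$H=A$ and $a/(a+b+ab)$ when $H=L$.  Its expectation is unchanged if we
symmetrize in $a$ and $b$.  The symmetrized function is
\[
 I(S,\widetilde S)=
 \begin{cases}
 \dfrac z{ab+z}=\dfrac{\widetilde Y}{z+\widetilde Y+S},&H=A,\\[4mm]
 \dfrac{a+b}{2(a+b+ab)}
 =\dfrac{1-\widetilde Y}2+\dfrac{\widetilde Y^2/2}{z+\widetilde Y+S},&H=L.
 \end{cases}
\]

Let $\gamma(y)=y$ when $H=A$ and $\gamma(y)=y^2/2$ when $H=L$.  Subtract
from \eqref{eq:edge} the same identity for $\pi'$, and replace the two
arguments of $I$ by their primed versions in turn.  Since $I$ is symmetric,
we obtain
\begin{equation}\label{eq:edge-difference}
 0=\E\bigl[\gamma(Y)\Delta_z(z+Y)\bigr]
  +\E\bigl[\gamma(Y')\Delta_z(z+Y')\bigr],\qquad z\in\Sigma.
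\end{equation}
Suppose that $p\ne p'$, and take $z_n$ and $a_n$ from
Proposition~\ref{prop:separation}.  The points $z_n+Y$ and $z_n+Y'$ lie in
$B_{z_n}$, and $Y(z_n)$ and $Y'(z_n)$ are bounded and tend to one in $L^1$.
At $z=z_n$, the right-hand side of \eqref{eq:edge-difference} divided by
$a_n$ therefore tends to $2\gamma(1)\ne0$.  This is a contradiction.
\end{proof}

For the remaining assertions we recall the continuity of spectral measures
under local convergence \cite{BordenaveLelarge,Bordenave}.  Suppose that
rooted graphs $(G_n,o_n)$ converge locally to $(T,o)$, and that $H$ is
essentially self-adjoint on all of them.  After growing balls are
identified, the operators eventually agree on each finitely supported vector.
These vectors form a core, so the operators converge in the strong resolvent
sense \cite[Theorem~VIII.25]{ReedSimon}, and
$\mu^H_{G_n,o_n}\Rightarrow\mu^H_{T,o}$.  Local weak convergence of random
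rooted graphs of this kind thus implies weak convergence of their expected
spectral measures.

We also use the standard description of convergence in $W_q$
\cite[Definition~6.8 and Theorem~6.9]{Villani}.  It is equivalent to weak
convergence together with convergence of the $q$th absolute moments, and to
weak convergence together with uniform integrability of $|x|^q$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Injectivity is Lemma~\ref{lem:injective}.  If $\pi^{(n)}\to\pi$ in $W_1$,
then $\UGW(\pi^{(n)})$ converges locally weakly to $\UGW(\pi)$.  The measures
$\mu^H_{\pi^{(n)}}$ converge weakly to $\mu^H_\pi$, and their $q$th absolute
moments converge by \eqref{eq:degree-moment}.  The map is therefore
continuous.

Conversely, suppose that $\mu^H_{\pi^{(n)}}\to\mu$ in $W_q$.  Jensen's
inequality and \eqref{eq:degree-moment} give, for every $M>0$,
\[
 \sum_k(k-M)_+\,\pi^{(n)}_k
 \le\int(|x|^q-M)_+\,\mu^H_{\pi^{(n)}}(\dd x).
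\]
The laws $\pi^{(n)}$ are thus uniformly integrable, and hence relatively
compact in $W_1$.  By continuity, every limit point $\pi$ satisfies
$\mu^H_\pi=\mu$.  By injectivity, there is only one limit point.  This proves
that the image is closed and that the inverse is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Every subsequence has a further subsequence along which $\pi^{(n)}$ converges
in $W_1$, say to $\pi$.  Along it, the configuration multigraph converges
locally in probability to $\UGW(\pi)$ \cite[Theorem~4.1]{Hofstad}.  The limit
is a tree, so the same holds for $G_n$.  The measure $\mu_n$ is the average
of $\mu^H_{G_n,v}$ over the vertices $v$, and hence converges weakly in
probability to $\mu^H_\pi$.  Thus $\mu_n$ converges along the full sequence
exactly when $\mu^H_\pi$ is the same for all limit points $\pi$.  By
Lemma~\ref{lem:injective}, this is the first assertion.

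The $q$th absolute moment of $\mu_n$ is the average degree of $G_n$, which
is at most the mean of $\pi^{(n)}$.  Together with lower semicontinuity of
moments, this shows that $W_q(\mu_n,\mu^H_\pi)\to0$ in probability along the
subsequence.  Fix an enumeration of a countable dense subset of
$\cP_1(\N_0)$.  Let $\widehat\pi^{(n)}$ be its first element $\theta$ for
which $W_q(\mu^H_\theta,\mu_n)$ is within $1/n$ of the infimum over that
subset.  By continuity, the infimum is at most $W_q(\mu^H_\pi,\mu_n)$, and so
\[
 W_q\bigl(\mu^H_{\widehat\pi^{(n)}},\mu^H_\pi\bigr)
 \le2W_q(\mu_n,\mu^H_\pi)+\frac1n.
\]
Theorem~\ref{thm:degree} gives $\widehat\pi^{(n)}\to\pi$ in probability along
the subsequence.  Since the original subsequence was arbitrary, the second
assertion follows.
\end{proof}

\section{An obstruction to the method of moments}\label{sec:moments}

The example is a classical indeterminate moment problem on a geometric
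progression, built from Euler's identity
\begin{equation}\label{eq:euler}
 \sum_{j\ge0}\frac{(-x)^j}{\prod_{i=1}^j(2^i-1)}
 =\prod_{i\ge1}\left(1-\frac x{2^i}\right).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Put $w_j=2^j/\prod_{i=1}^j(2^i-1)$.  Taking $x=2^{n+1}$ in \eqref{eq:euler}
gives the absolutely convergent identity
\[
 \sum_{j\ge0}(-1)^jw_j\,(2^j)^n=0,\qquad n\ge0.
\]
Let $\pi^+$ give mass proportional to $w_j$ to the point $2^j$ for even $j$,
and let $\pi^-$ do the same for odd $j$.  The case $n=0$ shows that the
normalizing constants agree.  The other cases show that $\pi^+$ and $\pi^-$
have the same finite moments.

On a tree, the entry $H^n(o,o)$ is a fixed finite linear combination of the
numbers of root-preserving embeddings of finite rooted trees.  Under
$\UGW(\pi)$, the expectation of each such number is a product of factorial
moments of $\pi$ and of $p$.  By \eqref{eq:size-bias}, it depends only on the
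moments of $\pi$.  The spectral moments for $\pi^+$ and $\pi^-$ are therefore
finite and equal.
\end{proof}

\section{The discrete-time walk}\label{sec:discrete}

For simple random walk, the natural unknowns are the moments
\[
 m_j=\E X^j,\qquad X=\frac1{N+1},
\]
where $N$ has law $p$.  Since $X$ is bounded, they determine $p$.  We recover
them successively by computing how each new observation depends on the
highest moment it involves.  An induction of this kind is used for
$\Lambda$-coalescents by Lenzi~\cite[Theorem~6.1]{Lenzi}.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Attach a parent to the root of $\GW(p)$, and let $N$ be the number of
children of the root.  A walk from the root can reach the parent only at odd
times.  Given the tree, write $sZ(s^2)$ for the generating function of the
hitting time, with no contribution from walks that never hit.  Conditioning
on the first step gives $Z=X+tXZ\sum_{i\le N}Z_i$ as power series in $t$,
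where the $Z_i$ are independent copies of $Z$, independent of $N$.  Hence
\begin{equation}\label{eq:Z-series}
 Z(t)=\sum_{j\ge0}t^jX^{j+1}\Bigl(\sum_{i\le N}Z_i(t)\Bigr)^j.
\end{equation}
Let $Z^{[n]}$ be the coefficient of $t^n$, so that $Z^{[0]}=X$.  The walk in
the theorem first steps to a child whose subtree has law $\GW(p)$.  Its
annealed probability of a first return at time $2n+2$ is therefore
$\E Z^{[n]}$.

Give the product $Z^{[n_1]}\cdots Z^{[n_a]}$ the weight
$\ell=\sum_i(n_i+1)$.  We show by induction that its expectation is a
polynomial in $m_1,\ldots,m_\ell$ with coefficients independent of $p$.  By
\eqref{eq:Z-series}, the product is a finite sum of terms
\begin{equation}\label{eq:Z-term}
 X^{a+j}\prod_{h=1}^j\Bigl(\sum_{i\le N}Z_i^{[l_h]}\Bigr),
 \qquad\sum_{h=1}^j(l_h+1)=\ell-a.
\end{equation}
Given $N$, the product over $h$ has an expectation that is a polynomial in
$N$ of degree at most $j$.  Its coefficients are polynomials in expectations
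of weight at most $\ell-a$.  Substituting $N=X^{-1}-1$ turns the conditional
expectation of \eqref{eq:Z-term} into a polynomial in $X$ of degree at most
$a+j\le\ell$.  This completes the induction.

Now take $a=1$ and $n_1=n$.  The power $X^{n+1}$ can occur only when $j=n$,
and then every $l_h$ is zero.  The corresponding polynomial in $N$ is $Q_n$,
where
\[
 Q_n(k)=\E(X_1+\cdots+X_k)^n
 =\left.\frac{\mathrm d^n}{\mathrm ds^n}\right|_{s=0}(\E e^{sX})^k.
\]
The last expression is polynomial in $k$ for all real $k$.  The coefficient
of $X^{n+1}$ in $X^{n+1}Q_n(X^{-1}-1)$ is thus $Q_n(-1)=b_n(p)$, and
\begin{equation}\label{eq:triangular}
 \E Z^{[n]}=b_n(p)\,m_{n+1}+P_n(m_1,\ldots,m_n)
\end{equation}
for a universal polynomial $P_n$.

By \eqref{eq:bn}, $b_n(p)$ is itself a universal polynomial in
$m_1,\ldots,m_n$.  Suppose that $p'$ gives the same return law as $p$ and has
the same first $n$ moments of $X$.  Then $b_n(p')=b_n(p)\ne0$, and
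\eqref{eq:triangular} shows that the next moments agree as well.  Induction
from $n=0$ gives $p'=p$.

Finally, if $p$ is the point mass at $k$, then
$b_n(p)=(-1)^n(k+1)^{-n}\ne0$.  On the simplex of laws on a given finite set,
each $b_n$ is therefore a nonzero polynomial.  Along the Poisson family, each
$b_n$ is an entire function of the mean that is nonzero at zero.  Taking the
union of the zero sets over $n$ proves the last assertion.
\end{proof}

\begin{remark}
The exceptional set is not empty.  The coefficient $b_2=2m_1^2-m_2$ is
positive at point masses, and is negative when $p_0=1/4$ and $p_k=3/4$ with
$k$ large.  It therefore vanishes for some two-point law.  We do not know
whether the first return time determines the offspring law at such points.
\end{remark}

\end{document}
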